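\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\sn{sn}
\DeclareMathOperator\cn{cn}
\DeclareMathOperator\dn{dn}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bfseries Shape-invariant Hamiltonians of arbitrary order and their Lax partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We classify the shape-invariant sequences of Hamiltonians of any order $N\geq2$ that are linked by first-order intertwiners and depend on the level through rational constants. There are exactly two types. The first consists of operators that preserve the flag of polynomials after a gauge transformation and a change of variable. The second exists only for even $N$ and consists of polynomials in a Coulomb or Eckart Hamiltonian. At third order this completes the two-parameter family that Correa and Fring obtained from the reversed Lax pair construction to an eight-parameter one. We prove that for odd prime $N$ only sequences of Bessel operators possess Lax partners, and that in the whole stationary KdV hierarchy only the inverse square potentials start a shape-invariant sequence. Without shape invariance, every finite-gap potential, including the hyperbolic and elliptic ones, generates an infinite quasi-isospectral sequence. We determine all operators that commute with each of its members.}

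\begin{document}
\maketitle

\section{Introduction}

A time-independent Lax pair \cite{Lax} consists of two commuting operators $L$ and $M$, of which the second-order operator $L$ is normally the Hamiltonian. Correa and Fring \cite{CF} proposed to give this role to $M$ and to apply intertwining transformations to it. For the third-order $M$-operator of the Korteweg-de Vries (KdV) equation they carried out one step for the hyperbolic and elliptic solutions. For the rational solution they found three infinite sequences of quasi-isospectral Hamiltonians, which they embedded into a shape-invariant family with two parameters besides the level. A commuting operator of fourth order was found only for the first few members. This leaves open which other shape-invariant Hamiltonians exist, what happens beyond third order, and whether the other KdV solutions also lead to infinite sequences.

At second order, shape invariance \cite{Gen} goes back to the six factorisation types of Infeld and Hull \cite{IH}, see also \cite{CR}, and its relation to invariant flags of polynomials is well known \cite{GKM}. Flag-preserving operators of higher order are classical objects in the theory of orthogonal polynomials and exactly solvable models \cite{Krall,Tur,HST}. The rational operators of \cite{CF} are Bessel operators, whose Darboux transformations were studied in \cite{BHY} and whose integrability is characterised in \cite{ER}. To our knowledge no classification of shape-invariant operators has been given for any order above two.

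Here we provide this classification for all orders (Theorem~\ref{T1}). We then determine which sequences of odd order can arise from Lax pairs (Theorem~\ref{T2}), which shows that the restriction to the rational solution in \cite{CF} is unavoidable. Finally we construct infinite sequences that are not shape invariant for all finite-gap potentials, together with their full commuting algebras (Theorem~\ref{T3}). This last part adapts methods from \cite{BC,BHY}.

\section{From shape invariance to a complete list of higher-order Hamiltonians}

\subsection{The reversed intertwining scheme and its two shape-invariant solutions}

We consider Hamiltonians of order $N\geq2$ in the normal form
\begin{equation}
M_n=\partial_x^N+\sum_{j=2}^Na_j(n,x)\,\partial_x^{N-j},\qquad n\in\mathbb N_0. \label{normal}
\end{equation}
The coefficients are holomorphic in a disc of the $x$-plane, which we shrink when necessary. Primes denote $x$-derivatives. The reversed construction links consecutive levels by
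\begin{equation}
M_+^nM_n=M_{n+1}M_+^n,\qquad M_+^n=\partial_x-f_n(x). \label{int}
\end{equation}
The zero mode $\exp\int f_n$ of $M_+^n$ is then an eigenfunction of $M_n$, with some eigenvalue $\lambda_n$. Dividing by $M_+^n$ gives a right intertwiner $M_-^n$ of order $N-1$ with
\begin{equation}
M_n-\lambda_n=M_-^nM_+^n,\qquad M_{n+1}-\lambda_n=M_+^nM_-^n. \label{fact}
\end{equation}

In \cite{CF} shape invariance means that only the constants in $M_n$ change with the level. We make this precise as follows. A non-constant sequence satisfying (\ref{int}) is \emph{shape invariant} if
\begin{equation}
M_n=\sum_{i=1}^I\alpha_i(n)B_i \label{shape}
\end{equation}
for fixed differential operators $B_i$ and rational functions $\alpha_i$. No assumption is made on the dependence of $f_n$ on $n$.

\begin{theorem}\label{T1}
The shape-invariant sequences of order $N$ are precisely the non-constant sequences of the following two forms.
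\begin{itemize}
\item[Sol1:] Let $p_0,\dots,p_N$ be polynomials with $\deg p_j\leq j$ and $p_N\neq0$. Let $z(x)$ be a non-constant solution of $\rho^N=p_N(z)$, where $\rho=z'$. Then
\begin{equation}
M_n=w_nD_nw_n^{-1},\qquad D_n=\sum_{j=0}^N\sum_{i=0}^j\binom ni\frac{d^ip_j}{dz^i}\,\partial_z^{j-i}, \label{sol1}
\end{equation}
\begin{equation}
f_n=\frac{w_n'}{w_n}=\Big(n-\frac{N-1}2\Big)\frac{\rho'}{\rho}+\frac{p_{N-1}(z)}{N\rho^{N-1}}. \label{f1}
\end{equation}
\item[Sol2:] $N$ is even and, for a monic polynomial $P$ of degree $N/2$,
\begin{equation}
M_n=P(L_{n+\gamma}),\quad L_n=\partial_x^2+n(n-1)k'-2rk,\quad f_n=(n+\gamma)k+\frac r{n+\gamma}. \label{sol2}
\end{equation}
Here $r\neq0$, $-\gamma\notin\mathbb N_0$, and $k=1/(x-x_0)$ or $k=\kappa\coth\kappa(x-x_0)$ with $\kappa\neq0$.
\end{itemize}
All constants may be complex.
\end{theorem}

For $N=2$, Sol1 gives the Infeld-Hull types A--D and Sol2 gives the types E and F. Thus the first group has a large generalisation at every order, while the second produces nothing beyond functions of second-order operators.

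We first verify that both are solutions. In Sol1 the Leibniz rule gives $\partial_z^nD_0=D_n\partial_z^n$, and hence $\partial_zD_n=D_{n+1}\partial_z$. Normalising $w_{n+1}=\rho w_n$ we have $w_{n+1}^{-1}M_+^nw_n=\partial_z$, so that (\ref{int}) holds. The coefficient of $\partial_x^{N-1}$ in $w_nD_nw_n^{-1}$ is
\begin{equation}
-N\frac{w_n'}{w_n}+\Big[Nn-\binom N2\Big]\frac{\rho'}\rho+\frac{p_{N-1}}{\rho^{N-1}}, \label{sub}
\end{equation}
which vanishes exactly when (\ref{f1}) holds. The coefficients of $M_n$ are polynomials in $n$. In Sol2 we have $k'+k^2=\kappa^2$, with $\kappa=0$ in the rational case. For $f=nk+r/n$ and $\epsilon_n=\kappa^2n^2+r^2/n^2$ this yields
\begin{equation}
(\partial_x+f)(\partial_x-f)=L_n-\epsilon_n,\qquad(\partial_x-f)(\partial_x+f)=L_{n+1}-\epsilon_n, \label{Lfact}
\end{equation}
which implies (\ref{int}).

In Sol1 quasi-isospectrality takes an exact form. From $\partial_z^jD_n=D_{n+j}\partial_z^j$ we see that $M_n$ is triangular on $w_n\C[z]$, with eigenvalues
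\begin{equation}
\lambda_n,\ \lambda_{n+1},\ \lambda_{n+2},\dots,\qquad\lambda_n=\sum_{j=0}^N\binom nj\frac{d^jp_j}{dz^j}. \label{spec}
\end{equation}
The intertwiner maps this space onto $w_{n+1}\C[z]$ and removes only the state $w_n$.

\subsection{Completeness of the two solutions}

We now prove that there are no other solutions. Write $M=M_n$ and $\Delta M=M_{n+1}-M_n$, and let $M'$ be the operator with differentiated coefficients. Relation (\ref{int}) is equivalent to each of
\begin{align}
\Delta M\,(\partial_x-f)&=M'+[M,f], \label{A}\\
f\,\Delta M&=\Delta M\,\partial_x-M'-[M+\Delta M,f]. \label{B}
\end{align}
With $a_0=1$ and $a_1=a_{N+1}=0$, the components of (\ref{B}) are
\begin{equation}
\Delta a_{j+1}=f\Delta a_j+a_j'+\sum_{i=1}^j\binom{N-j+i}{i}a_{j-i}(n+1)\,\partial_x^if,\qquad1\leq j\leq N. \label{comp}
\end{equation}
In particular $\Delta a_2=Nf'$. The eigenvalue equation for $\exp\int f$ reads
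\begin{equation}
\sum_{j=0}^Na_j\,(\partial_x+f)^{N-j}\,1=\lambda_n. \label{Ric}
\end{equation}
The argument has five steps.

\paragraph{S1: $f$ is rational in $n$.}
Call a function rational in $n$ if it is a finite sum of rational functions of $n$ multiplied by functions of $x$. The function $f'=\Delta a_2/N$ is of this kind. So is the right hand side of (\ref{B}), which contains $f$ only through its derivatives. Evaluate (\ref{B}) at a point $x_*$ where some coefficient of $\Delta M$ does not vanish identically in $n$. This shows that $f_n(x_*)$ agrees with a rational function for all but finitely many $n$. For those $n$ we therefore have $f_n=f(n,x)$ with $f$ rational in $n$, and (\ref{A})--(\ref{Ric}) hold identically in $n\in\C$.

\paragraph{S2: $M$ is polynomial in $n$.}
Suppose that $M$ is regular at $n=n_0$, and let $v$ denote the order of vanishing at $n_0$. We claim that $\Delta M$ is regular there as well. If $f$ is regular, this follows from (\ref{comp}) by induction on $j$.

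Otherwise let $v(f)=-d<0$ and differentiate (\ref{Ric}) with respect to $x$. The term $Nf^{N-1}f'$ has order $v(f')-(N-1)d$. All other terms containing a derivative of $f$ have order at least $v(f')-(N-2)d$. The remaining terms $a_j'f^{N-j}$ have order at least $-(N-2)d$. Hence either $f'=0$ or $v(f')\geq d$, and in both cases $f'$ is regular. Now (\ref{B}) gives $v(\Delta M)-d\geq\min\{v(\Delta M),0\}$, so that
\begin{equation}
v(\Delta M)\geq d\qquad\text{at every pole of $f$ of order $d$}. \label{van}
\end{equation}
Thus regularity at $n_0$ implies regularity at $n_0+1$. Since $M$ has only finitely many poles, it has none. It follows that $f'$ is polynomial in $n$. Hence $f$ is a polynomial in $n$ plus a rational function $c(n)$ that is independent of $x$ and vanishes at infinity.

\paragraph{S3: $f$ grows at most linearly in $n$.}
Let $d=\max\{1,\deg_nf\}$. Induction in (\ref{comp}) gives
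\begin{equation}
\deg_na_j\leq(j-1)d+1,\qquad j\geq2. \label{deg}
\end{equation}
Suppose that $d\geq2$, and let $b(x)n^d$ be the leading term of $f$. Write operators with their coefficients on the left and replace $\partial_x$ by $\xi$. Assign weight $1$ to $n$ and weight $d$ to $\xi$, and let $\tau$ be the weight of $\Delta M$. The part of weight $\tau+d$ on the left of (\ref{A}) is a non-zero multiple of $\xi-bn^d$. It therefore contains at least two monomials in $n$ and $\xi$.

The right hand side of (\ref{A}) is $M_0'+(M-M_0)'+[M,f]$. The middle term has weight at most $\tau+1<\tau+d$. The term $M_0'$ contributes at most one monomial of weight $\tau+d$, and only if $\tau+d\leq(N-2)d$. By (\ref{deg}), the commutator equals $Nf'\xi^{N-1}=\Delta a_2\,\xi^{N-1}$ up to terms of lower weight. It also contributes at most one monomial, and only if $\tau+d\geq(N-1)d$. These two conditions exclude each other, which is a contradiction. Hence
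\begin{equation}
f=nk(x)+h(x)+c(n),\qquad\deg_na_j\leq j. \label{lin}
\end{equation}
From now on we define $\rho$, $z$, $w_n$ and $D_n$ by
\begin{equation}
\frac{\rho'}\rho=k,\qquad z'=\rho,\qquad w_n=\rho^n\exp\int h,\qquad D_n=w_n^{-1}M_nw_n. \label{gauge}
\end{equation}
Note that $k=\rho_z$, and that the leading coefficient of $D_n$, written in terms of $\partial_z$, is $\rho^N$.

\paragraph{S4: The case $c=0$ gives Sol1.}
Here (\ref{int}) becomes $\partial_zD_n=D_{n+1}\partial_z$, so that $\partial_z^nD_0=D_n\partial_z^n$. Consequently $D_0=\sum_jp_j(z)\partial_z^j$ preserves the polynomials of degree less than $n$, for every $n$. Applying it successively to $1,z,\dots,z^N$ shows that $p_j$ is a polynomial of degree at most $j$. The Leibniz rule gives (\ref{sol1}), and the vanishing of (\ref{sub}) gives (\ref{f1}).

\paragraph{S5: The case $c\neq0$ gives Sol2.}
We first exclude $f'=0$. In that case (\ref{comp}) reads $\Delta a_{j+1}=f\Delta a_j+a_j'$. As $\Delta M\neq0$, there is a first index $j$ with $a_j'\neq0$. Then $\Delta a_2=\dots=\Delta a_j=0$, which forces $j<N$, and $\Delta a_{j+1}=a_j'$ is non-zero and independent of $n$. This contradicts (\ref{van}).

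So $\Delta a_2=N(nk'+h')$ is non-zero and at most linear in $n$. By (\ref{van}), $c$ has a single pole, which is simple and at which $f'$ vanishes. Shifting $n$ to place it at zero and redefining $h$, we have
\begin{equation}
f=nk(x)+h+\frac rn,\qquad k'\neq0,\quad h'=0,\quad r\neq0. \label{ftwo}
\end{equation}
Letting $n\to0$ in (\ref{B}) gives
\begin{equation}
r\,\partial_n\Delta M\big|_{n=0}=-M_0',\qquad\text{and hence}\qquad a_2(0,x)=\beta-Nrk \label{res}
\end{equation}
for a constant $\beta$. We will compare this condition at $n=0$ with the behaviour at large $n$.

With $\sigma=1/\rho$, the intertwining relation becomes
\begin{equation}
\delta D:=\partial_zD_n-D_{n+1}\partial_z=\frac rn\,(\sigma D_n-D_{n+1}\sigma). \label{delta}
\end{equation}
Let $\xi$ now stand for $\partial_z$, and grade by the total degree in $n$ and $\xi$. By (\ref{lin}), $D$ has degree $N$. We call its top part $G$. The right hand side of (\ref{delta}) has degree at most $N-2$, and its part of that degree is $-(r/n)(\sigma\partial_n+\sigma_z\partial_\xi)G$.

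The map $\delta$ does not raise the degree, and acts on top parts as $\partial_z-\xi\partial_n$. The homogeneous polynomials annihilated by this vector field are the forms in $n+z\xi$ and $\xi$ with constant coefficients. Each is the top part of a polynomial in the operators $n+z\partial_z$ and $\partial_z$, and all such polynomials are annihilated by $\delta$. Subtracting them in degrees $N$ and $N-1$, we obtain
\begin{equation}
D=E+F,\qquad\delta E=0,\qquad\deg F\leq N-2,\qquad G=\xi^Np(z+n/\xi). \label{split}
\end{equation}
The coefficients of $E$ are polynomials in $z$, and $p=\rho^N$ is a polynomial of degree at most $N$. We write $\dot p$ for its derivative. Since $\rho_z=k$ is not constant, $\rho$ is not a polynomial in $z$, and therefore it is not rational either.

The coefficient of $\partial_z^{N-1}$ in $D_0=(\rho\partial_z+h)^N+a_2(0,x)(\rho\partial_z+h)^{N-2}+\dots$ equals $\frac12(N-1)\dot p+Nhp\sigma$. By (\ref{split}) it is a polynomial, so $h=0$.

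Let $\Phi(t,z)$ be the part of $F$ of degree $N-2$, evaluated at $\xi=1$ and $n=t-z$. It is a polynomial in $t$, and $\Phi(z,z)$ is the coefficient of $\partial_z^{N-2}$ in $F$ at $n=0$. All coefficients of $(\rho\partial_z)^N$ are rational in $z$. Thus (\ref{res}) gives
\begin{equation}
\Phi(z,z)=R(z)+\beta p\sigma^2-r\dot p\sigma, \label{diag}
\end{equation}
with $R$ rational. On the other hand, at $\xi=1$ we have $\partial_nG=\dot p(t)$ and $\partial_\xi G=Np(t)-(t-z)\dot p(t)$. Using $\sigma_z=-\sigma\dot p/(Np)$, the part of (\ref{delta}) of degree $N-2$ becomes
\begin{equation}
\partial_z\Phi(t,z)=-\frac{r\sigma(z)}{p(z)}\left[\frac{\dot p(t)p(z)-p(t)\dot p(z)}{t-z}+\frac{\dot p(t)\dot p(z)}N\right]. \label{Phi}
\end{equation}

Take any root of $p$ and translate it to $z=0$. Its multiplicity $q$ is less than $N$, as $\rho$ is not linear, so $\nu=q/N$ lies strictly between $0$ and $1$. Continue (\ref{diag}) and (\ref{Phi}) analytically to a neighbourhood of the root, where $p=Cz^q+\dots$ and $\sigma=\sigma_0z^{-\nu}(1+\dots)$. The square bracket in (\ref{Phi}) is a polynomial in $t$ and $z$, whose part of lowest degree is $-C^2q(1-\nu)(tz)^{q-1}$. Integration produces no logarithms because $\nu\notin\Z$, and gives
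\begin{equation}
\Phi(t,z)=\Phi_0(t)-rC\sigma_0N(1-\nu)\,t^{q-1}z^{-\nu}+\dots.
\end{equation}
Here $\Phi_0$ is a polynomial, and the omitted terms are monomials $t^iz^{j-\nu}$ of higher total degree, with $i,j\in\Z$.

Now set $t=z$ and collect the powers of $z$ with exponents in $-\nu+\Z$. In (\ref{diag}) neither $R$ nor $p\sigma^2$ contains such powers, while $-r\dot p\sigma=-rC\sigma_0q\,z^{q-1-\nu}+\dots$. Comparing the leading coefficients yields
\begin{equation}
N(1-\nu)=q,\qquad\text{that is}\qquad q=N/2.
\end{equation}
Hence $N$ is even and $\rho^2$ is a polynomial in $z$ of degree at most two. Therefore $k'+k^2=\frac12(\rho^2)_{zz}$ is constant, and $k$ is one of the functions in Sol2. By (\ref{Lfact}), $L_n$ satisfies the same intertwining relation as $M_n$.

It remains to show that $M$ is a polynomial in $L$. Let $X=b_0\partial_x^s+b_1\partial_x^{s-1}+\dots$, with $b_0\neq0$, be any solution of this relation that is polynomial in $n$. Equation (\ref{B}) holds for $X$. It implies $\Delta X|_{n=0}=0$, and also the first identity in (\ref{res}) for $X$. Its two highest components are $\Delta b_0=0$ and $\Delta b_1=b_0'$, with $b_1=0$ if $s=0$. The last quantity is independent of $n$ and vanishes at $n=0$. So $b_0$ is constant and $\Delta b_1=0$, and then (\ref{res}) shows that $b_1$ is constant too.

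The value $s=1$ is impossible because $f'\neq0$. For $s\geq2$, conjugation by an exponential brings $X/b_0$ into normal form and changes $f$ only by a constant. The argument above, with $s$ in place of $N$, shows that $s$ is even. We may therefore lower the order by subtracting $b_0L^{s/2}$, and induction gives $M_n=P(L_n)$.

Undoing the shift of $n$ introduces $\gamma$. At a level with $n+\gamma=0$ we would have $\Delta M=0$. Then (\ref{A}) would force $M'=0$, contrary to (\ref{res}). Hence $-\gamma\notin\mathbb N_0$, and the proof of Theorem~\ref{T1} is complete.

\subsection{From shape-invariant sequences back to Lax pairs}

We call an operator in normal form \emph{algebraically integrable} if it commutes with a differential operator of coprime order. This includes every $M$-operator of the stationary KdV hierarchy. For prime $N$ it is equivalent to the existence of any commuting operator that is not a polynomial in $M$. We need three facts.
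\begin{itemize}
\item[F1:] The operators commuting with $M$ commute with each other, and are constant linear combinations of the differential parts of the powers $M^{i/N}$ \cite{Schur}. In such an operator of order $s$, the coefficient of $\partial_x^{s-j}$ is a differential polynomial in the $a_i$ of weight at most $j$. Here $a_i$ has weight $i$ and each derivative has weight one.
\item[F2:] If $M$ is algebraically integrable, each $a_j$ extends meromorphically to $\C$ with poles of order at most $j$ \cite[Theorem 6.10]{SW}. The indices at each point are integers that are distinct modulo $N$ \cite[section 2]{ER}.
\item[F3:] If $M$ is algebraically integrable and the $a_j$ are Laurent polynomials in $y=x$ or in $y=e^{\kappa x}$, then they contain no positive powers of $y$.
\end{itemize}
F3 follows from the leading symbol argument of Dixmier \cite{Dix}. Suppose that $\eta=\max_j(\deg_ya_j)/j>0$, and give $y$ weight $1$ and $\xi$ weight $\eta$. By F1, the top symbols $S$ and $T$ of $M$ and of a monic partner of coprime order $s$ are monic in $\xi$. The top term of the commutator gives $S_\xi T_y=S_yT_\xi$. By Euler's identity this means $sTS_\xi=NST_\xi$, so that $S^s=T^N$. Coprimality forces $S=(\xi-\xi_0)^N$. The normal form then gives $\xi_0=0$, contradicting the definition of $\eta$.

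Writing $\vartheta=x\partial_x$, we can now state the result.

\begin{theorem}\label{T2}
Let $M_n$ be a shape-invariant sequence of odd order $N$ with $M_0$ algebraically integrable. After a translation of $x$, there is a divisor $\ell\geq3$ of $N$ such that
\begin{equation}
a_j(n,x)=\sum_{0\leq i\leq j/\ell}c_{ji}(n)\,x^{i\ell-j}. \label{rat}
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] For prime $N$ these sequences are, up to an additive constant, exactly
\begin{equation}
M_n=x^{-N}\big(\vartheta-e_1-(N-1)n\big)\prod_{i=2}^N(\vartheta-e_i+n),\qquad f_n=\frac{e_1+(N-1)n}x, \label{Bes}
\end{equation}
where the $e_i$ are integers, distinct modulo $N$, with sum $N(N-1)/2$.
\item[(ii)] The operator $-\partial_x^2-u$ commutes with the first member of some shape-invariant sequence of odd order if and only if $u=u_0-g(g+1)/(x-x_0)^2$ with $u_0$ constant and $g\in\mathbb N_0$.
\end{itemize}
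\end{theorem}

\begin{proof}
If $K$ commutes with $M_n$, then by (\ref{fact}) the operator $M_+^nKM_-^n$ commutes with $M_{n+1}$, and its order is larger by $N$. Hence all $M_n$ are algebraically integrable. As $N$ is odd, the sequence is of the form Sol1.

By F2, $f_n'=\Delta a_2/N$ is meromorphic with at most double poles. Equation (\ref{B}) then shows that $f_n$ is meromorphic for large $n$, and its poles are simple. Since $\exp\int f_n$ is an eigenfunction, the residues of $f_n$ are indices of $M_n$, and so they are integers. Thus $k=f_{n+1}-f_n$ is meromorphic in $\C$ with simple poles and integer residues.

Let $z_0$ be a root of $p_N$ of multiplicity $q<N$, and put $\nu=q/N$. Continue $x(z)=\int dz/\rho$ and the identity $k(x(z))=\rho_z$ along a path to $z_0$. Then $x$ tends to a finite value $x_0$, with
\begin{equation}
x-x_0\sim\frac{z-z_0}{(1-\nu)\rho},\qquad k\sim\frac{\nu\rho}{z-z_0}.
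\end{equation}
The residue of $k$ at $x_0$ is therefore $\nu/(1-\nu)$. Hence $\ell=1/(1-\nu)=N/(N-q)$ is an integer, and $\ell\geq3$ because $N$ is odd. In particular $q>N/2$, so $p_N$ has at most one distinct root.

If $p_N$ is constant or has a root of multiplicity $N$, an affine change of $z$ gives $z=x$ or $z=e^{\kappa x}$. By (\ref{sol1}) and (\ref{f1}), the coefficients of $M_n$ are polynomials in $x$ or in $e^{-\kappa x}$, and by F3 they are constant in $x$. Then $f$ is at most linear in $x$, equation (\ref{Ric}) forces $f'=0$, and (\ref{A}) gives $\Delta M=0$. This is excluded.

We are left with $z=x^\ell$, up to translations and a rescaling of $z$. Since $\ell$ divides $N$, equation (\ref{f1}) shows that $xf_n\in\C[x^{\pm\ell}]$. So $M_n$ is a polynomial in $x^{\pm\ell}$ and $\vartheta$, that is $a_j\in x^{-j}\C[x^{\pm\ell}]$. Now F2 and F3 give (\ref{rat}).

For prime $N$ we have $\ell=N$, so that $M_0=x^{-N}\prod_i(\vartheta-e_i)$ up to a constant. From $Nf_n'=\Delta a_2$ and $xf_n\in\C[x^{\pm N}]$ we see that $f_n$ is a multiple of $1/x$. Its residue at $n=0$ is an index, say $e_1$. Intertwining with $\partial_x-e_1/x$ raises $e_1$ by $N-1$ and lowers the other indices by one, which leads to (\ref{Bes}). The conditions on the $e_i$ follow from F2 and the normal form.

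For the converse we recall the standard computation for Bessel operators, cf.\ \cite{BC,ER}. Let the $e_i$ be integers distinct modulo $N$, and set $\mathcal E=\bigcup_i(e_i+N\mathbb N_0)$. Comparing roots shows that $x^{-s}\prod_{j=1}^s(\vartheta-r_j)$ commutes with $x^{-N}\prod_i(\vartheta-e_i)$ exactly when $\sum_jt^{r_j}=(1-t^s)\sum_{e\in\mathcal E}t^e$. By F1, the leading homogeneous part of any monic commuting operator has this form. Hence
\begin{equation}
\text{a commuting operator of order $s$ exists}\quad\Longleftrightarrow\quad\mathcal E+s\subset\mathcal E. \label{orders}
\end{equation}
This holds for all large $s$, which proves (i).

In (ii), F1 applied to $\partial_x^2+u$ gives $a_2(0,x)=Nu/2+\text{const}$. By (\ref{rat}), $u$ is a constant plus a multiple of $x^{-2}$. By F2 the indices of $\partial_x^2+u$ are integers $-g$ and $g+1$. Conversely, for these indices (\ref{orders}) provides a homogeneous commuting operator of every odd order $N\geq\max\{3,2g+1\}$. It starts a sequence of the form (\ref{Bes}), which is shape invariant for any $N$.
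\end{proof}

\subsection{Infinite sequences for all KdV-$M$-operators}

Theorem~\ref{T2} rules out shape invariance for all other finite-gap potentials. Infinite sequences nevertheless exist for them. Let $L=-\partial_x^2-u$ commute with an operator of odd order, and suppose that the lowest such order is $N\geq3$. Let $M$ be such an operator of order $N$ in normal form.

By F1, $L$ and $M$ have the same algebra $\mathcal A$ of commuting operators. The monomials $L^jM^i$ with $0\leq j<N$ and $i\geq0$ realise each order occurring in $\mathcal A$ exactly once, and so they form a basis.

Every eigenspace of $L$ in $\ker M$ is one-dimensional. Otherwise $M$ would be divisible by $L-\lambda$ for some $\lambda$, and the quotient would be a commuting operator of order $N-2$. A generic zero mode $\phi_1$ of $M$ is therefore \emph{cyclic}, meaning that $\phi_1,L\phi_1,\dots,L^{N-1}\phi_1$ span $\ker M$. Starting from such a mode we choose a Jordan chain and set
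\begin{equation}
M\phi_{j+1}=\phi_j,\qquad V_n=\operatorname{span}\{\phi_1,\dots,\phi_n\},\qquad U_n\psi=\frac{\operatorname{Wr}(\phi_1,\dots,\phi_n,\psi)}{\operatorname{Wr}(\phi_1,\dots,\phi_n)},
\end{equation}
with $U_0=1$. Since $M$ preserves $V_n=\ker U_n$, the operator $M_n=U_nMU_n^{-1}$ is a differential operator in normal form. It satisfies (\ref{int}) with $f_n=(\ln U_n\phi_{n+1})'$. For every $\lambda\neq0$, $U_n$ maps the solutions of $M\psi=\lambda\psi$ bijectively onto those of $M_n\psi=\lambda\psi$.

\begin{theorem}\label{T3}
The differential operators commuting with $M_n$ are exactly
\begin{equation}
U_nXU_n^{-1},\qquad X\in\C[M]+M^n\mathcal A. \label{cent}
\end{equation}
Among those that are not polynomials in $M_n$, the lowest order is $Nn+2$. In particular the sequence never repeats. If $u$ is analytic on the real line, the chain can be chosen, with complex values allowed, so that no $M_n$ has a real singularity.
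\end{theorem}

\begin{proof}
Each $X$ in (\ref{cent}) preserves $V_n$, and so defines a commuting differential operator. Conversely, let $K$ commute with $M_n$, where $n\geq1$. As $V_n\subset\ker M^n$, we can write $M^n=WU_n$. Then $MW=WM_n$ and $U_nW=(M_n)^n$. Hence $Y=WKU_n$ lies in $\mathcal A$ and satisfies $U_nY=KU_nM^n$.

It follows that $Y(\ker M^n)$ is an $\mathcal A$-invariant subspace of $V_n$. If it were non-zero, its intersection with $\ker M$ would be $\C\phi_1$. This would make $\phi_1$ an eigenfunction of $L$, contrary to cyclicity. So $Y$ annihilates $\ker M^n$, which gives $Y=XM^n$ with $X\in\mathcal A$ and $U_nX=KU_n$.

Thus $X$ preserves $V_n$, on which $M$ acts as a single Jordan block. After subtracting a polynomial in $M$ we may assume that $X$ annihilates $V_n$. Expanding $X$ in the basis $L^jM^i$ and using cyclicity, $X\phi_1=0$ implies $X=X_1M$ with $X_1\in\mathcal A$. Then $X_1$ annihilates $V_{n-1}$, and induction gives $X\in M^n\mathcal A$. This proves (\ref{cent}). The lowest order outside $\C[M]$ is attained by $X=M^nL$.

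For the last statement, suppose that $U_n$ and $M_n$ are regular on $\mathbb R$. The admissible $\phi_{n+1}$ range over an affine space $\phi_*+\ker M$. Their images under $U_n$ span the $N$-dimensional space $\ker M_n$, and so they have no common real zero. For each real $x$, the condition $U_n\phi_{n+1}(x)=0$ therefore defines a complex hyperplane or the empty set. The union over $x\in\mathbb R$ has measure zero, as does the set of non-cyclic modes in the first step. Any other choice gives a regular $f_n$.
\end{proof}

\subsection{Explicit solutions}

\subsubsection{The rational function solutions}

At third order, Sol1 is the complete list. It contains ten coefficients, two of which can generically be removed by affine changes of $z$. There are seven classes, distinguished by the multiplicities of the roots of $p_3$. The family of \cite{CF} lies in the class with $\deg p_3=2$ and a double root. Taking $z=x^3$, this class contains
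\begin{equation}
M_n=x^{-3}\prod_{i=1}^3\big(\vartheta+\omega x^3-e_i(n)\big)+Q\big(\vartheta+\omega x^3+n-\mu\big),\qquad Q(y)=-3\omega y^2+\zeta y,
\end{equation}
with $e(n)=(\mu+2n,\ m+2-n,\ 1-\mu-m-n)$ and $w_n=x^{\mu+2n}e^{-\omega x^3/3}$.

For $\omega=\zeta=0$ this is the operator $\frac14M_{n,m,\mu}$ of \cite{CF}, for which all eigenvalues (\ref{spec}) vanish. For $\omega>0$, $\zeta<0$ and $\mu>-1/2$ it is a third-order analogue of the radial oscillator. It has the distinct real eigenvalues $Q(3n+3j)$, $j\in\mathbb N_0$, with eigenfunctions in $w_n\C[x^3]\subset L^2(0,\infty)$.

Criterion (\ref{orders}) also explains why the fourth-order partners in \cite{CF} cease to exist. Let $N=3$ and order the indices as $e_1<e_2<e_3$. A shift by $s\notin3\Z$ permutes their residues cyclically. Depending on the direction of the cycle, (\ref{orders}) requires $s\geq\max\{e_2-e_1,e_3-e_2\}$ or $s\geq e_3-e_1$. The lowest order of a non-trivial partner is thus the larger of the two gaps. For the three sequences of \cite{CF}, with $(m,\mu)=(0,0)$, $(1,1)$ and $(-1,3)$, it equals
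\begin{equation}
3n-2,\qquad3n-2\qquad\text{and}\qquad3n+2,\qquad n\geq2.
\end{equation}

\subsubsection{The hyperbolic function solutions}

At even order, Sol1 contains hyperbolic families. For instance, $p_4=(1+z^2)^2$ and $z=\sinh x$ give fourth-order Hamiltonians that are regular on the real line, with
\begin{equation}
f_n=\Big(n-\frac32\Big)\tanh x+\frac{p_3(\sinh x)}{4\cosh^3x}.
\end{equation}

The one-soliton potential $u=-\frac23+2\sech^2x$ starts no shape-invariant sequence of odd order, by Theorem~\ref{T2}. The zero modes of $M=\partial_x^3+\frac32u\partial_x+\frac34u'$ are $\sech x$, $\tanh x$ and $\cosh x$. The operator $L+\frac13$ maps them to $0$, $\tanh x$ and $-2\sech x$, respectively. Hence $\phi_1=\cosh x+i\tanh x$ is cyclic, and it has no real zeros. By Theorem~\ref{T3} it starts an infinite sequence of non-singular third-order Hamiltonians, whose lowest partners have orders $5,8,11,\dots$.

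\subsubsection{The Jacobi elliptic function solutions}

For $u=\frac23(m-2)+2\dn^2(x|m)$ with $0<m<1$, the zero modes of $M$ are $\sn$, $\cn$ and $\dn$. These are eigenfunctions of $L$ with three distinct eigenvalues. Therefore
\begin{equation}
\phi_1=\dn(x|m)+\varepsilon\big[\sn(x|m)+\cn(x|m)\big],\qquad0<2\varepsilon^2<1-m,
\end{equation}
is cyclic and has no real zeros. It again starts an infinite non-singular sequence, with lowest partners of order $3n+2$. By Theorem~\ref{T2}, no sequence starting from this $M$-operator is shape invariant.

\section{Conclusions}

We have found all shape-invariant sequences of the form (\ref{shape}) that are generated by first-order intertwiners, at every order. Apart from polynomials in Coulomb and Eckart Hamiltonians, they are all obtained by repeatedly differentiating the eigenvalue equation of a flag-preserving operator. At odd order, a Lax partner of coprime order forces the coefficients to be rational with a single pole. The hyperbolic, elliptic and higher-genus KdV potentials lead instead to infinite sequences whose commuting algebras are given by (\ref{cent}).

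The classification does not cover a level that enters the coefficients in a form other than (\ref{shape}), for example through poles that move with $n$ or through translations of $x$. Nor does it cover intertwiners of higher order. The Hamiltonians are in general non-Hermitian, and our spectral statements refer to the function spaces specified above rather than to closed operators on a Hilbert space. These cases, and the corresponding matrix problem for the AKNS hierarchy, are natural next steps.

\end{document}
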